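\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\TP}{Gr^{\mbox{\tiny TP}}}
\newcommand{\TNN}{Gr^{\mbox{\tiny TNN}}}
\newcommand{\alt}{\operatorname{alt}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\grat}{g_{\rm rat}}
\newcommand{\bb}{\mathsf b}
\newcommand{\ww}{\mathsf w}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title[$\mathtt M$-curves of low genus and KP2--solitons]{Degenerate $\mathtt M$-curves of low genus for KP2--solitons in totally positive Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abenda and Grinevich attached to each KP2 soliton in $\TP(N,M)$ a rational degeneration of $\mathtt M$-curves of genus $N(M-N)$ with a real regular divisor. We prove that genus $\lfloor (N+1)(M-N+1)/2\rfloor-1$ is enough for every such soliton. For $3\le N\le M-3$ we show that almost every soliton needs genus at least $\lceil (N+1)(M-N+1)/3\rceil$, and that this genus suffices on an open set. If components of positive genus are allowed, the corresponding sharp value is $\lceil (N(M-N)+2M)/4\rceil$, with two exceptions. We also find the least genus that suffices for all solitons when $\min(N,M-N)\le2$, and when $\min(N,M-N)=3$ and $M$ is even.
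\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two kinds of positivity govern the real regular solutions of the Kadomtsev--Petviashvili 2 (KP) equation
\[
\partial_x(-4\partial_tu+6u\partial_xu+\partial_x^3u)+3\partial_y^2u=0 .
\]
A multi--line soliton is regular when it comes from a totally non--negative Grassmannian $\TNN(N,M)$ \cite{KW}. A finite--gap solution \cite{Kr} is real and regular when its spectral curve is an $\mathtt M$-curve and each finite oval carries one divisor point \cite{DN}. Novikov asked whether solutions of the first kind are degenerations of solutions of the second kind.

Abenda and Grinevich \cite{AG1} proved this for the totally positive part $\TP(N,M)$, with curves of genus $N(M-N)$. They later treated all positroid cells with curves modelled on plabic graphs \cite{AG2,AG3,AG4}. There the genus is at least the dimension of the cell, with equality for reduced graphs. Ichikawa and Kodama \cite{IK} obtain the regular solitons from Schottky groups. The direct problem, to find the solitons produced by a given degenerate curve, is studied in \cite{AFMS,I1,I2}. In particular, curves of genus $M-1$ with two rational components produce special families in $\TP(N,M)$ \cite{A1,ACFM,I2}. To our knowledge, $N(M-N)$ has remained the smallest genus known for a general point of $\TP(N,M)$.

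This genus is called minimal in \cite{AG1}, and it is minimal if \emph{one fixed curve} must serve an open set of solitons, because a divisor has only $g$ parameters. Novikov's question, however, concerns one soliton at a time, and the curve may depend on it. We therefore ask: \textbf{how small can the genus of the real regular finite--gap solutions degenerating to a given soliton be?}

\subsection{Main results and plan of the paper}
We store part of the soliton data in the moduli of the curve. This halves the genus asymptotically for every soliton, within the class of curves and divisors used in \cite{AG1} (Theorem~\ref{th:all}). We then find exactly how low the genus can be on an open set of solitons (Theorem~\ref{th:sharp}). The table compares the results; the last two rows assume $3\le N\le M-3$.

\begin{center}\small
\begin{tabular}{l|c|c|c}
 & genus & $Gr(4,8)$ & $Gr(10,20)$\\ \hline
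all solitons, rational curves \cite{AG1,AG2} & $N(M-N)$ & 16 & 100\\[2pt]
all solitons, rational curves & $\lfloor\frac{(N+1)(M-N+1)}2\rfloor-1$ & 11 & 59\\[2pt]
open set, rational curves (sharp) & $\lceil\frac{(N+1)(M-N+1)}3\rceil$ & 9 & 41\\[2pt]
open set, any nodal curves (sharp) & $\lceil\frac{N(M-N)+2M}4\rceil$ & 8 & 35
\end{tabular}
\end{center}

In the last row one must add $1$ for $Gr(4,10)$ and $Gr(6,10)$. Theorem~\ref{th:small} gives the exact genus needed for the whole cell in small rank. For general $N$ we do not determine that number. For rational curves it lies between the second and third rows, whose ratio is less than $3/2$. All lower bounds refer to nodal spectral curves as in Definition~\ref{def:real}.

\smallskip
{\bf Plan of the paper:}
\begin{itemize}
\item Section~\ref{sec:2} collects what we need on solitons and $\mathtt M$-curves.
\item Section~\ref{sec:3} reduces the problem to one about line bundles on pointed curves, and proves convergence of the finite--gap solutions.
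\item Section~\ref{sec:4} states the theorems, which are proved in Sections~\ref{sec:5}--\ref{sec:7}. Appendix~\ref{app} treats a special case of Theorem~\ref{th:sharp}.
\item Section~\ref{sec:8} gives a curve of genus $3$ for $\TP(2,4)$.
\end{itemize}

{\bf Notation:}
\begin{enumerate}
\item $1\le N<M$, $k=M-N$ and $[M]=\{1,\dots,M\}$.
\item The phases $\mathcal K=\{\kappa_1<\dots<\kappa_M\}$ are fixed, $\vec t=(x,y,t)$, $\theta(\zeta,\vec t)=\zeta x+\zeta^2y+\zeta^3t$ and $\theta_j=\theta(\kappa_j,\vec t)$.
\item $\alt$ multiplies the $j$-th coordinate of a vector by $(-1)^j$. The map $V\mapsto\alt V^\perp$ exchanges complementary Pl\"ucker coordinates, so it identifies $\TP(N,M)$ with $\TP(k,M)$. We put $\check A=\alt\ker A$.
\item The genus of a nodal curve is its arithmetic genus. The curve is \emph{rational} if all components of its normalization are copies of $\CP^1$.
\end{enumerate}

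\section{Multi--line solitons and $\mathtt M$-curves}\label{sec:2}

\subsection{The Sato wave function}
For $[A]\in\TNN(N,M)$ let $f^{(i)}=\sum_jA^i_je^{\theta_j}$, $i\in[N]$. Their Wronskian $\tau$ in $x$ has no real zeros, and the soliton is $u_A=2\partial_x^2\log\tau$. Let $D^{(N)}$ be the monic operator of order $N$ in $\partial_x$ that annihilates all $f^{(i)}$. The Sato wave function is
\[
\psi_A(\zeta,\vec t)=D^{(N)}e^{\theta}=P_A(\zeta,\vec t)\,e^{\theta},\qquad P_A=\zeta^N-(\partial_x\log\tau)\zeta^{N-1}+\cdots .
\]

\begin{lemma}\label{lem:sato}
\begin{enumerate}
\item If $P$ is a polynomial of degree $<N$ and $(P(\kappa_j)e^{\theta_j})_j\in\ker A$ at some real time, then $P=0$.
\item A finite sum $\sum_zc_z\psi_A(z,\vec t)$ vanishes on an open set of times if and only if $\sum_zc_z\delta_z$ is a linear combination of the measures $\sum_jA^i_j\delta_{\kappa_j}$.
\end{enumerate}
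\end{lemma}
\begin{proof}
(1) At that time $P(\partial_x)f^{(i)}=0$ for all $i$, while $\tau\ne0$.
(2) The sum is $D^{(N)}\sum_zc_ze^{\theta(z,\vec t)}$. For fixed $y,t$ the kernel of $D^{(N)}$ is spanned by the $f^{(i)}$, and distinct exponentials $e^{zx}$ are independent.
\end{proof}

\subsection{Smooth and nodal $\mathtt M$-curves}\label{sec:M}
A smooth $\mathtt M$-curve of genus $g$ is a real curve with $g+1$ ovals. The ovals cut it into two planar halves. Fix a real point $P_0$, a real local parameter $\zeta^{-1}$ at $P_0$, and a divisor with one point on each \emph{finite} oval, that is, each oval not containing $P_0$. The Baker--Akhiezer function $e^{\theta}(1-\chi\zeta^{-1}+\cdots)$ then gives a real regular finite--gap solution $u=2\partial_x\chi$ \cite{Kr,DN}.

A \emph{nodal $\mathtt M$-curve} $X$ is a connected curve obtained from smooth $\mathtt M$-curves, each with a chosen half, by identifying pairs of real points. We require that the oriented surface $X^+$, formed by joining the halves with one band for each node, be planar. If $X$ has genus $g$, then $X^+$ has Euler characteristic $1-g$. So planarity means that $X^+$ has $g+1$ boundary circles. These are the \emph{ovals} of $X$; they are loops in $X(\RR)$ that change branch at each node. Rational nodal $\mathtt M$-curves are the rational degenerations of \cite{AG1,AG3}, and their ovals are the faces of the planar dual graph.

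A real line bundle $L$ is \emph{odd} on an oval if its real part is non--orientable along it. Every real section then vanishes somewhere on that oval.

At each node choose real coordinates $z,z'$ on the two branches, with positive imaginary parts on the chosen halves. Replacing $zz'=0$ by $zz'=-s$ gives a holomorphic family $X_s$ with $X_0=X$ (cf.\ \cite{I1,I2}). For small $s>0$, $X_s$ is a smooth $\mathtt M$-curve with half $X^+$. Points and divisors away from the nodes are carried over to $X_s$. Writing $L=\mathcal O(D)$ with such a real divisor $D$, we extend $L$ to the family with the same parity on each oval. If $H^1(X,L)=0$, then by Grauert's theorem the spaces $H^0(X_s,L)$ form a holomorphic vector bundle near $s=0$. The same holds when $L$ depends on further holomorphic parameters.

\section{Algebraic--geometric data for totally positive solitons}\label{sec:3}

In this section $[A]\in\TP(N,M)$. Let $\Gamma_0=\CP^1$ with coordinate $\zeta$, and let $P_0=\infty$. The next definition follows \cite{AG1,AG3}, except that non--rational components are allowed.

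\begin{definition}\label{def:real}
Let $\Gamma$ be a connected nodal curve of genus $g$ which has $\Gamma_0$ as a component and $P_0$ as a smooth point. Let $\vec t_0\in\RR^3$, and let $\mathcal D$ be an effective divisor of degree $g$, supported at smooth points, whose part on $\Gamma_0$ is the zero divisor of $P_A(\cdot,\vec t_0)$. A \emph{wave function at time $\vec t$} is a meromorphic function $\psi$ on $\Gamma\setminus\{P_0\}$, with matching values at the nodes and poles bounded by $\mathcal D$, such that $\psi e^{-\theta(\zeta,\vec t-\vec t_0)}$ is holomorphic at $P_0$.

We call $(\Gamma,\mathcal D)$ a \emph{realization} of $[A]$ if, for $\vec t$ near $\vec t_0$, the wave functions are the multiples of one that equals $\psi_A(\zeta,\vec t)/\psi_A(\zeta,\vec t_0)$ on $\Gamma_0$. It is \emph{real regular} if $\Gamma$ is a nodal $\mathtt M$-curve, $\zeta$ is a real coordinate, and $\mathcal D$ has one point on each finite oval.

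We write $g(A)$ for the least genus of a real regular realization of $[A]$, and $\grat(A)$ for the least genus of a rational one.
\end{definition}

\subsection{Tails}
All the information about $[A]$ sits on the part of $\Gamma$ attached to $\Gamma_0$.

\begin{definition}
A \emph{tail} $T$ of genus $h$ and rank $k$ consists of a connected nodal curve $C$ of genus $h$, distinct smooth points $p_1,\dots,p_M$, a line bundle $L$ of degree $h+k-1$, and nonzero vectors (frames) $e_j\in L_{p_j}$, such that
\begin{equation}\label{eq:van}
H^1(C,L)=0,\qquad H^0\big(C,L(-\textstyle\sum p_j)\big)=0 .
\end{equation}
It defines the point $V(T)=\{(\sigma(p_j)/e_j)_j:\sigma\in H^0(C,L)\}$ of $Gr(k,M)$. The tail is \emph{free} if no node is a base point of $L$. It is \emph{positive} if $C$ is a nodal $\mathtt M$-curve, $L$ and the $e_j$ are real, and:
\begin{enumerate}
\item[(a)] $p_1,\dots,p_M$ lie in this cyclic order on one oval, called \emph{outer};
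\item[(b)] $L$ is odd on the other $h$ ovals, called \emph{inner};
\item[(c)] for $j<M$, the frames $e_j$ and $e_{j+1}$ give the same orientation of the real part of $L$ along the arc from $p_j$ to $p_{j+1}$.
\end{enumerate}
\end{definition}

Condition (c) can always be met by changing signs of frames. The next lemma is the classical zero count for Chebyshev systems; for $k=2$ compare \cite{T}.

\begin{lemma}\label{lem:pos}
\begin{enumerate}
\item If $C$ is smooth, then (a)--(c) and $\deg L=h+k-1$ imply \eqref{eq:van} and $V(T)\in\TP(k,M)$.
\item For any positive tail, $V(T)$ is a limit of points given by smooth positive tails of the same genus. In particular $V(T)\in\TNN(k,M)$.
\item If $V(T)\in\TP(k,M)$, then (a) and (b) imply (c).
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A nonzero real section has at least $h$ zeros on the inner ovals, hence at most $k-1$ on the outer one. So $h^0(L)\le k$, and Riemann--Roch gives \eqref{eq:van}. Trivialize the real part of $L$ along the arc $p_1p_2\cdots p_M$ so that all $e_j$ equal $1$, and take a real basis $\sigma_1,\dots,\sigma_k$ of sections. The determinant $\det(\sigma_a(q_b))$ has no zeros on the connected set of ordered $k$-tuples $q_1<\dots<q_k$ of this arc. Hence its sign is constant.

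(2) Apply (1) to the family $C_s$ of Section~\ref{sec:M}.

(3) Choose signs $\epsilon_j$ such that the frames $\epsilon_je_j$ satisfy (c). By (2), $\prod_{j\in I}\epsilon_j$ is the same for all $k$-subsets $I$. Since $0<k<M$, all $\epsilon_j$ are equal.
\end{proof}

The \emph{dual tail} $T^\vee$ has the line bundle $L^\vee=\omega_C(\sum p_j)\otimes L^{-1}$ and the frames $(-1)^je_j^*$, where $e_j^*$ is dual to $e_j$ under the residue. By Serre duality it is a tail of rank $M-k$. By the residue theorem
\[
V(T^\vee)=\alt V(T)^\perp .
\]
The orientation of $\partial C^+$ orients the real part of $\omega_C$ along every oval. This remains true at the nodes, where $dz/z=-dz'/z'$. So if $T$ is positive and $V(T)$ is totally positive, then $T^\vee$ is positive by Lemma~\ref{lem:pos}(3).

\subsection{From spectral data to tails and back}

\begin{prop}\label{prop:down}
A realization of $[A]$ of genus $g$ yields a tail $T$ of genus $h\le g-M+1$ with $V(T)=\check A$. The tail is rational if $\Gamma$ is rational, and positive if the realization is real regular.
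\end{prop}
\begin{proof}
Let $C'$ be the closure of $\Gamma\setminus\Gamma_0$, $Z=C'\cap\Gamma_0$ and $L'=\mathcal O(\mathcal D)|_{C'}$. Define $\mathrm{ev}:H^0(C',L')\to\CC^Z$ by $\sigma\mapsto(\sigma(z)\psi_A(z,\vec t_0))_z$.

At time $\vec t_0$ the definition says that $H^0(\Gamma,\mathcal O(\mathcal D))$ consists of the constants. Hence $\mathrm{ev}$ is injective, because an element of its kernel extends by zero to $\Gamma$. By Riemann--Roch $H^1(\Gamma,\mathcal O(\mathcal D))=0$, so $H^1(C',L')=0$ and $h^0(C',L')=|Z|-N$.

The image of $\mathrm{ev}$ contains $(\psi_A(z,\vec t))_z$ for all $\vec t$ near $\vec t_0$. By Lemma~\ref{lem:sato}(2) its annihilator, which has dimension $N$, is the row space of $A$. As $A$ has no zero column, $\mathcal K\subset Z$ and
\begin{equation}\label{eq:ev}
\operatorname{im}\mathrm{ev}=\ker A\oplus\CC^{Z\setminus\mathcal K}.
\end{equation}
So $L=L'(-(Z\setminus\mathcal K))$ has $H^1(L)=0$ and $H^0(L)\cong\ker A$. All Pl\"ucker coordinates of $\ker A$ are nonzero, so it is not a direct sum of subspaces supported on two complementary nonempty sets of coordinates. Therefore all the points $p_j=\kappa_j$ lie on one connected component $C$ of $C'$. With suitable frames $(C,L)$ is a tail with $V(T)=\check A$. The subcurve $\Gamma_0\cup C$ has genus at least $h+M-1$ and at most $g$.

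Suppose the realization is real regular. The part of $\Gamma^+$ outside $C^+$ is connected. By planarity, all bands leaving $C^+$ start on one boundary circle, in the cyclic order given by $\Gamma_0$. The other boundary circles of $C^+$ are finite ovals of $\Gamma$. This gives (a) and (b), and Lemma~\ref{lem:pos}(3) gives (c).
\end{proof}

\begin{prop}\label{prop:up}
Let $T$ be a free positive tail of genus $h$ with $V(T)=\check A$. Glue $p_j\in C$ to $\kappa_j\in\Gamma_0$ for $j\in[M]$. The resulting curve $\Gamma$, of genus $g=h+M-1$, carries a real regular realization of $[A]$.
\end{prop}
\begin{proof}
By (a), $\Gamma$ is a nodal $\mathtt M$-curve for a suitable half of $\Gamma_0$. Its finite ovals are the $h$ inner ovals of $C$ and the $M-1$ loops formed by $[\kappa_j,\kappa_{j+1}]$ and the arc $p_jp_{j+1}$.

Glue $\mathcal O(NP_0)$ on $\Gamma_0$ to $L$ on $C$, to get a line bundle $\mathcal L_{\vec t}$ whose sections are the pairs $(P,\sigma)$ with
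\[
\deg P\le N,\qquad\sigma\in H^0(C,L),\qquad P(\kappa_j)e^{\theta_j}=(-1)^j\sigma(p_j)/e_j .
\]
Its degree is $N+h+k-1=g$. By (b), (c) and the alternating signs, it is odd on all finite ovals. By Lemma~\ref{lem:sato}, its sections are the multiples of a single pair $(P_A(\cdot,\vec t),\sigma_{\vec t})$, and the sections $\sigma_{\vec t}$ span $H^0(C,L)$ as $\vec t$ varies.

No node of $C$ and no point $p_j$ is a base point of $L$. Since $\sigma_{\vec t}$ is analytic in $\vec t$, there is a real $\vec t_0$ at which the pair vanishes at no node of $\Gamma$. Its zero divisor $\mathcal D$ has degree $g$ and meets each of the $g$ finite ovals, so it has exactly one point on each. Division by this pair identifies sections of $\mathcal L_{\vec t}$ with wave functions. These are therefore the multiples of the function equal to $\psi_A(\zeta,\vec t)/\psi_A(\zeta,\vec t_0)$ on $\Gamma_0$ and to $\sigma_{\vec t}/\sigma_{\vec t_0}$ on $C$.
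\end{proof}

\begin{prop}\label{prop:limit}
If $[A]$ has a real regular realization of genus $g$, then there are real regular finite--gap solutions $u_s$, on smooth $\mathtt M$-curves of genus $g$, which converge to $u_A$ with all derivatives, uniformly on compact subsets of $\RR^3$.
\end{prop}
\begin{proof}
Carry $P_0$, $\zeta$ and $\mathcal D$ over to the family $\Gamma_s$. Wave functions are the sections of a line bundle $\mathcal L_{s,\vec t}$ of degree $g$ which depends holomorphically on $(s,\vec t)$. For $s=0$ a wave function has the form $P(\zeta)e^{\theta(\zeta,\vec t)}/\psi_A(\zeta,\vec t_0)$ on $\Gamma_0$, with $\deg P\le N$. If $\vec t$ is real and $\deg P<N$, it vanishes identically, by \eqref{eq:ev}, Lemma~\ref{lem:sato}(1) and the injectivity of $\mathrm{ev}$.

Thus $\mathcal L_{0,\vec t}(-P_0)$, which has degree $g-1$, has no cohomology for any real $\vec t$. By Grauert's theorem the normalized wave function $e^{\theta(\zeta,\vec t-\vec t_0)}(1-\chi_s(\vec t)\zeta^{-1}+\cdots)$ is holomorphic in $(s,\vec t)$ near $\{0\}\times\RR^3$. For small $s>0$, the solution $u_s=2\partial_x\chi_s$ is real and regular by \cite{DN}. For $s=0$ we have $\chi_0=\partial_x\log\tau+\mathrm{const}$, so $u_0=u_A$.
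\end{proof}

\section{The genus of the spectral curve for soliton data in $\TP(N,M)$}\label{sec:4}

\begin{theorem}[All solitons]\label{th:all}
For all phases $\mathcal K$ and every $[A]\in\TP(N,M)$ there is a rational real regular realization of genus
\[
g_*=\Big\lfloor\frac{(N+1)(M-N+1)}2\Big\rfloor-1=N(M-N)-\Big\lceil\frac{(N-1)(M-N-1)}2\Big\rceil .
\]
\end{theorem}

This is smaller than $N(M-N)$ whenever $2\le N\le M-2$.

\begin{corollary}
For every $[A]\in\TNN(N,M)$, the soliton $u_A$ is a locally uniform limit of real regular finite--gap solutions of genus $g_*$.
\end{corollary}
\begin{proof}
For totally positive $[A]$ use Proposition~\ref{prop:limit}. Such points are dense in $\TNN(N,M)$, and $u_A$ depends continuously on $[A]$ there, since $\tau\neq0$.
\end{proof}

\begin{theorem}[Sharp bounds]\label{th:sharp}
Let $3\le N\le M-3$ and put
\[
G_{\rm rat}=\Big\lceil\frac{(N+1)(M-N+1)}3\Big\rceil,\qquad G=\Big\lceil\frac{N(M-N)+2M}4\Big\rceil,
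\]
except that $G=12$ if $M=10$ and $N\in\{4,6\}$.
\begin{enumerate}
\item For $[A]\in\TP(N,M)$ outside a set of measure zero, every realization has genus at least $G$, and every rational one has genus at least $G_{\rm rat}$. No reality assumption is needed here.
\item There is a nonempty open subset of $\TP(N,M)$ on which $\grat(A)\le G_{\rm rat}$, and one on which $g(A)\le G$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Small rank]\label{th:small}
\begin{enumerate}
\item If $\min(N,M-N)\le2$, then $g(A)=\grat(A)=M-1$ for all $[A]\in\TP(N,M)$.
\item If $\min(N,M-N)=3$ and $M$ is even, then $g(A)\le\grat(A)\le\frac32M-3$ for all $[A]\in\TP(N,M)$. Both inequalities are equalities on a nonempty open set.
\end{enumerate}
\end{theorem}

For $N=3$ we have $G=\lceil(5M-9)/4\rceil$. So for large even $M$, different open parts of one cell need different genera.

\section{Proof of Theorem~\ref{th:all}}\label{sec:5}

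{\bf The main ideas of the proof.} We represent $\check A$ on a graph all of whose interior faces are squares, and turn the graph into a tail. A square gives a cycle of four rational curves. We replace this cycle by one $\CP^1$ with four nodes, whose cross--ratio records the weight of the face. Each replacement lowers the genus by one, and it can be made on every second square.

Diagrams with quadrilateral faces appear in Scott's work \cite{Sc}. On the level of graphs, the replacement is the passage to a vertex of type $(2,4)$ in Postnikov's Grassmannian graphs \cite{P2}. The linear relations we use are those of \cite{AGPR}, and the link between Kasteleyn signs and real regular divisors is due to Abenda \cite{A2}.

\smallskip
First let $k\le2$. In a suitable basis, the columns of a point of $\TP(k,M)$ are $c_j$ or $c_j(1,z_j)^T$, with $c_j>0$ and $z_1<\dots<z_M$. So the point comes from a positive tail $(\CP^1,\mathcal O(k-1))$ of genus $0$. By duality there is also a positive tail of genus $0$ when $N\le2$. With Propositions~\ref{prop:down} and \ref{prop:up}, this proves Theorem~\ref{th:small}(1), and Theorem~\ref{th:all} for $\min(N,k)=1$. From now on $N,k\ge2$.

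\subsection{The combinatorial part}
We use three known facts. Let $\mathcal G$ be a connected bipartite graph in a disc, with no interior leaves and with $M$ legs ending on the boundary. A \emph{trip} is a path that turns maximally right at vertices of one colour and maximally left at vertices of the other.

\begin{itemize}
\item[(F1)] \cite[\S\S12--13]{P1} Suppose that no trip is closed, no trip uses an edge twice, and no two trips use two common edges in the same order. Then $\mathcal G$ is reduced. If the trips permute the legs by a nontrivial cyclic shift, $\mathcal G$ represents a top cell. Inserting bivalent vertices and splitting a vertex into two of the same colour preserve both conclusions.
\item[(F2)] \cite[Theorem 12.7]{P1}, \cite{PSW,Lam} Let $\mathcal G$ be a reduced graph of a top cell, with black boundary vertices and with $k$ more black than white vertices. Give the edges positive weights. For a $k$-set $I$ of boundary vertices let $Z_I$ be the total weight of the perfect matchings of $\mathcal G\setminus I$. The $Z_I$ are Pl\"ucker coordinates, and they give a bijection from the weights, modulo rescaling at interior vertices, onto $\TP(k,M)$.
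\item[(F3)] (Kasteleyn; see \cite{Sp}) Signs can be put on the edges so that their product around each interior face with $2m$ sides is $(-1)^{m+1}$. Let $K=(K_{\ww\bb})$ be the matrix of signed weights, with rows indexed by white vertices and columns by black ones. Its minor omitting the columns $I$ equals $\pm Z_I$.
\end{itemize}

Colour the unit cells of the rectangle $[0,N]\times[0,k]$ like a chessboard. Put a vertex in each cell and join neighbouring cells. Draw a leg through each boundary unit segment that is a horizontal side of a black cell or a vertical side of a white cell. Every second boundary segment gets a leg, so there are $M$ legs. Call this graph $\mathcal G_0$.

\begin{lemma}
$\mathcal G_0$ is a reduced graph of a top cell.
\end{lemma}
\begin{proof}
Draw the trips through the midpoints of the sides of the cells, clockwise in black cells and counterclockwise in white cells. They run along chords of the rectangle of slopes $\pm1$. At a boundary segment with a leg, a chord of slope $+1$ ends and a chord of slope $-1$ starts. At a segment without a leg, a trip is reflected from slope $-1$ to slope $+1$.

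So every trip $\alpha$ consists of a chord $\alpha_-$ of slope $-1$ followed by a chord $\alpha_+$ of slope $+1$. It is not closed, and its two chords meet only at the point of reflection. Two trips $\alpha,\beta$ can meet only at $\alpha_-\cap\beta_+$ and $\alpha_+\cap\beta_-$, and they visit these points in opposite orders.

Let $\ell\in\RR/2M\mathbb Z$ be the clockwise arc length from the upper left corner. The two chords act by $\ell\mapsto2N-\ell$ and $\ell\mapsto-\ell$. Their composition is $\ell\mapsto\ell+2k$, a cyclic shift of the legs. Now apply (F1).
\end{proof}

The interior faces of $\mathcal G_0$ are squares centred at the points $(a,b)\in[N-1]\times[k-1]$. \emph{Select} those with $a+b$ even. There are $\lceil(N-1)(k-1)/2\rceil$ of them, and no two share an edge.

Split each four--valent vertex of a selected square into two trivalent ones, joined through a bivalent vertex of the other colour, keeping the two edges of the square together. This is consistent at a vertex shared by two selected squares, since they are opposite there. Colour the boundary vertices black, and insert a bivalent white vertex on each leg that starts at a black vertex. In the resulting graph $\mathcal G$ the selected squares are disjoint and have trivalent vertices. Each row of the rectangle, together with its horizontal legs, has one more black than white vertex, and the remaining vertices are balanced. So (F2) applies with our $k$, and we choose weights representing $\check A$.

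\subsection{The geometric part}
Take one $\CP^1$ for each vertex of $\mathcal G$ and one real node for each edge, respecting the cyclic order at each vertex. Mark a further real point $p_j$ on the component of the $j$-th boundary vertex. This gives a rational nodal $\mathtt M$-curve $C$ of genus $(N-1)(k-1)$ that satisfies (a). Its inner ovals are the interior faces of $\mathcal G$.

On a black component take the trivial bundle, whose sections are constants $x_\bb$. On a white component take the bundle of differentials $\eta_\ww$ with at most simple poles at the nodes. Glue them to a real line bundle $L$ by
\[
\Res_{\ww\bb}\eta_\ww=K_{\ww\bb}\,x_\bb ,
\]
and choose frames $e_j=\pm1$ satisfying (c).

\begin{lemma}\label{lem:graph}
These data form a free positive tail $T$ with $V(T)=\check A$.
\end{lemma}
\begin{proof}
The only constraint on the residues of $\eta_\ww$ is that their sum is zero. Hence $H^0(L)=\ker K$ and $H^1(L)=\operatorname{coker}K$. The Pl\"ucker coordinates of $\ker K$ are, up to sign, the complementary minors of $K$. By (F3) and $Z_I>0$, conditions \eqref{eq:van} hold, and $V(T)$ has Pl\"ucker coordinates $\pm Z_I$.

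A real differential with no zero between two consecutive simple poles has residues of opposite signs there. So transporting the orientation of $L$ along an oval from $\bb$ through $\ww$ to $\bb'$ multiplies it by $-\operatorname{sign}(K_{\ww\bb}K_{\ww\bb'})$. Around a face with $2m$ sides the total factor is $(-1)^m(-1)^{m+1}=-1$. This is (b). By Lemma~\ref{lem:pos}(2) all Pl\"ucker coordinates have the same sign, so $V(T)=\check A$.

If a node were a base point, some $x_\bb$ would vanish identically on $\ker K$. Changing the weight of one edge at $\bb$ would then preserve $\ker K$, which always has dimension $k$, and hence the point $(Z_I)$. But every edge of $\mathcal G$ separates two distinct faces, so this change alters the alternating product of weights along a face. It is therefore not a rescaling at interior vertices, which contradicts (F2).
\end{proof}

\begin{lemma}[Collapsing a square]\label{lem:collapse}
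The four components of a selected square can be replaced by one $\CP^1$ with the bundle $\mathcal O(1)$. The tail remains free and positive, $V(T)$ is unchanged, and the genus drops by one.
\end{lemma}
\begin{proof}
Let $Y$ be the union of the components $\bb,\ww,\bb',\ww'$ of the square. Each of them has exactly one \emph{external} node, joining it to the rest of $C$. A section of $L|_Y$ is determined by the pair $(x_\bb,x_{\bb'})$, which is arbitrary, and $H^1(Y,L)=0$. These sections have no common zero. They define a real map $\varphi:Y\to\CP^1$ with
\[
L|_Y=\varphi^*\mathcal O(1),\qquad H^0(Y,L)=\varphi^*H^0(\mathcal O(1)).
\]
The map contracts the black components, and it is an isomorphism on each white component, where $L$ has degree one. The external nodes on $\bb,\ww,\bb',\ww'$ go to
\[
[1:0],\qquad[K_{\ww\bb}:K_{\ww\bb'}],\qquad[0:1],\qquad[K_{\ww'\bb}:K_{\ww'\bb'}].
\]
By (F3) the product of the four entries of $K$ is negative. So these four points are distinct and lie on $\mathbb{RP}^1$ in the order listed.

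Replace $(Y,L|_Y)$ by $(\CP^1,\mathcal O(1))$, attached at these points, and choose the half that induces the cyclic order of the square. The sections on this piece and their values at the external nodes are unchanged, and the piece still has no $H^1$. Hence \eqref{eq:van}, $V(T)$ and freeness are preserved.

The new dual graph is obtained by contracting the square, so it is planar and has one face fewer. The remaining ovals run through $Y$ along four arcs, which $\varphi$ maps onto the four arcs between consecutive points above. Since $L|_Y=\varphi^*\mathcal O(1)$, the transport of orientation along them is unchanged. So (a)--(c) still hold.
\end{proof}

The selected squares are disjoint, so Lemma~\ref{lem:collapse} applies to each of them in turn. We obtain a free positive rational tail of genus $\lfloor(N-1)(k-1)/2\rfloor$. Proposition~\ref{prop:up} gives a realization of genus $M-1+\lfloor(N-1)(k-1)/2\rfloor=g_*$. \qed

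\section{Proof of Theorem~\ref{th:sharp}}\label{sec:6}

Put $\rho=(N-2)(k-2)=Nk-2M+4$. Then $G_{\rm rat}=M-1+\lceil\rho/3\rceil$ and, outside the two exceptional cases, $G=M-1+\lceil\rho/4\rceil$.

\subsection{Smooth tails}\label{sec:smooth}
We use the interpolation theorem of Atanasov, Larson and Yang \cite[Corollary 1.4]{ALY}; see also \cite{LV}. A nonspecial curve of genus $h$ and degree $d\ge h+r$ passes through $n$ general points of $\CP^r$ if and only if
\[
(r-1)n\le(r+1)d-(r-3)(h-1),
\]
except for $(d,h,r)=(5,2,3)$ and $(7,2,5)$, where the condition is $n\le9$. For $r=2$ a curve means a map from a smooth curve.

Take $r=k-1$, $d=h+k-1$ and $n=M$. The inequality becomes $4h\ge\rho$. Smooth tails of genus $h$ form an irreducible family, and the columns of $V(T)$ are the images of the $p_j$ under $|L|$. So $T\mapsto V(T)$ is dominant on this family exactly when $4h\ge\rho$, except when $h=2$, $M=10$ and $k\in\{4,6\}$. In particular it is dominant for $h=G-M+1$.

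For this $h$ take a smooth $\mathtt M$-curve, points $p_j$ in order on one oval, and a point $q_i$ on each other oval. By Lemma~\ref{lem:pos}(1), $L=\mathcal O(\sum q_i+(k-1)p_1)$ with suitable frames is a positive tail. Let $B$ be a small connected deformation space of the pointed curve $(C,p_j,q_i)$ and the frames. It is a complex manifold with an antiholomorphic involution, and the fixed points give positive tails.

The Abel map $C^h\to\operatorname{Pic}^h(C)$ is onto, so $B$ covers an open part of the family of smooth tails. Hence some maximal Jacobian minor of $B\to Gr(k,M)$ is not identically zero. Being holomorphic, it cannot vanish identically on the fixed locus, which is a real form of $B$. So smooth positive tails cover an open subset of $\TP(k,M)$. By Proposition~\ref{prop:up}, $g(A)\le G$ on an open set.

\subsection{The lower bounds}
Let $T$ be the tail given by Proposition~\ref{prop:down}. We first remove redundant components. Suppose that a smooth rational component $R$ meets the rest of $C$ in a single node $z$ and has at most one marked point. Put $e=\deg L|_R$. Since $H^1(L)=0$, we have $e\ge-1$. If $e\ge1$, there is a nonzero section supported on $R$, and it is nonzero at no more than one $p_j$. This is impossible, because evaluation is injective and nonzero vectors of $\check A$ have at least $N+1$ nonzero entries.

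So $e\in\{-1,0\}$. If $R$ is unmarked, delete it and replace $L$ by $L(ez)$. If $R$ is marked, then $e=0$, since no coordinate vanishes on $\check A$; delete $R$ and mark $z$. Neither step changes $V(T)$ or $h$.

When no such component is left, the only unstable components are unmarked rational curves with two nodes, and these carry no moduli. Let $\nu$ be the number of nodes of the stable model of $(C,p_j)$. If $C$ is rational then $\nu\ge h$, and if $\nu=0$ then $C$ is smooth.

Fix the dual graph, the genera of the components and the multidegree; there are countably many choices. The pointed curve then depends on $3h-3+M-\nu$ parameters, the line bundle on $h$, and the frames modulo a common factor on $M-1$. So the points $V(T)$ lie in an algebraic subset of dimension at most $4h+2M-4-\nu$. This subset is proper, and its real points have measure zero, unless
\[
4h-\nu\ge\rho .
\]
Thus for almost all $[A]$ we have $h\ge\rho/4$, and $h\ge\rho/3$ in the rational case. In the exceptional cases $\rho=8$. There $h=2$ forces $\nu=0$, which is excluded by Section~\ref{sec:smooth}. Since $g\ge h+M-1$, part (1) follows.

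\subsection{Rational tails}
It remains to attain $G_{\rm rat}$. For distinct points $z_j,a_i,b_i\in\CC$ and numbers $c_j,\varepsilon_i$, with $j\in[M]$ and $i\in[h]$, consider the functions
\begin{equation}\label{eq:f}
f(z)=f_0(z)+\sum_{i=1}^h\frac{r_i}{z-a_i},\qquad\deg f_0<k,\qquad r_i=\varepsilon_if(b_i).
\end{equation}
The vectors $(c_jf(z_j))_j$ define a rational map $\Phi_h$ from the space of parameters to $Gr(k,M)$. For $\varepsilon_i\neq0$, the functions \eqref{eq:f} are the sections of a line bundle of degree $h+k-1$ on $\CP^1/(a_i\sim b_i)$. Every tail on an irreducible rational curve with $h$ nodes has this form.

For a tail $T$, the residue pairing identifies the cotangent space of $Gr(k,M)$ at $V(T)$ with $H^0(L)\otimes H^0(L^\vee)$. We view its elements as sections $F(z,w)$ on $C\times C$. We call $F$ \emph{singular} at a point if it vanishes there with both first derivatives. The next statement is a variant of Terracini's lemma.

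\begin{lemma}\label{lem:terr}
Let $T$ be a tail on an irreducible rational curve with $h_0$ nodes. Let $J\subset H^0(L)\otimes H^0(L^\vee)$ contain the annihilator of the variations of $V(T)$ within such tails. If no nonzero $F\in J$ is singular at $n$ general points of $C\times C$, then $\Phi_{h_0+n}$ is dominant.
\end{lemma}
\begin{proof}
Let $(b_i,a_i)$, $i\in[n]$, be general points, and fix local coordinates and trivializations near $a_i$ and $b_i$. Consider the sections $f$ of $L(\sum a_i)$ with $\Res_{a_i}f=\varepsilon_if(b_i)$. Their values at the $p_j$ give a point $\Phi(T,a,b,\varepsilon)$ of the Grassmannian. It is holomorphic near $\varepsilon=0$ and equals $V(T)$ at $\varepsilon=0$. For small $\varepsilon_i\ne0$ it comes from a tail with $h_0+n$ nodes.

The derivative in $\varepsilon_i$ at $\varepsilon=0$ sends $f\in H^0(L)$ to a section of $L(a_i)$ with residue $f(b_i)$. By the residue theorem, the pairing of this section with $\eta\in H^0(L^\vee)$ is $-f(b_i)\eta(a_i)$. So $\partial_{\varepsilon_i}\Phi$ is the functional $F\mapsto-F(b_i,a_i)$.

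Put all $\varepsilon_i=s$ and let $s\to0$. The vectors $s^{-1}\partial_{b_i}\Phi$ and $s^{-1}\partial_{a_i}\Phi$ tend to the functionals $-\partial_zF(b_i,a_i)$ and $-\partial_wF(b_i,a_i)$. By hypothesis, these $3n$ functionals and the variations of $T$ have no common nonzero annihilator. Hence $d\Phi$ is onto for small $s\ne0$.
\end{proof}

\begin{lemma}\label{lem:dom}
$\Phi_h$ is dominant for $h=\lceil\rho/3\rceil$.
\end{lemma}
\begin{proof}
By duality we may assume $k\le N$.

Let $k=3$ and $d=h+2$. Then $3d-1\ge M$. Classically, an irreducible nodal rational plane curve of degree $d$ passes through $3d-1$ general points, and is smooth at them. On its normalization, the gluing conditions at the nodes cut the linear forms, a space of dimension $3$, out of the polynomials of degree $\le d$. Some $d-2=h$ of these conditions are independent and cut out the same space. Keeping only these $h$ nodes, we get a tail whose columns are $M$ general points.

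Let $k\ge4$. Apply Lemma~\ref{lem:terr} with $h_0=0$. Put $\Pi(z)=\prod_j(z-z_j)$. Then $H^0(L)$ consists of the polynomials of degree $<k$, and $H^0(L^\vee)$ of the forms $g(w)\,dw/\Pi(w)$ with $\deg g<N$. So $F$ is a polynomial of bidegree at most $(k-1,N-1)$. Annihilating the variations of $c_j$ and $z_j$ means
\begin{equation}\label{eq:diag}
F(z_j,z_j)=\partial_zF(z_j,z_j)=0,\qquad j\in[M].
\end{equation}
On the diagonal $F$ and $\partial_zF$ have degree less than $M$, so they vanish there. Thus $F=(z-w)^2H$, where $H$ lies in the space of polynomials of bidegree at most $(k-3,N-3)$, of dimension $\rho$.

By \cite{CGG}, see also \cite[Theorem 2.1]{LP}, being singular at $n$ general points imposes $\min\{3n,(d_1+1)(d_2+1)\}$ conditions in bidegree $(d_1,d_2)$, $d_1,d_2\ge1$, unless $\{d_1,d_2\}=\{2,2m\}$ and $n=2m+1$. As $3h\ge\rho$, this proves the lemma unless $k=5$ and $N=2m+3$. That case is settled in Appendix~\ref{app}.
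\end{proof}

Now take real parameters with
\[
a_1<b_1<\dots<a_h<b_h<z_1<\dots<z_M,\qquad c_j>0,\qquad\varepsilon_i<0\ \text{small}.
\]
The curve is a nodal $\mathtt M$-curve with inner ovals $[a_i,b_i]$, and (a) and (c) hold. The section \eqref{eq:f} with $f_0=1$ has $f(b_i)>0$ and $r_i<0$. So it vanishes at no node and has an odd number of zeros in each interval $(a_i,b_i)$. Hence the tail is free and positive.

These parameters contain an open subset of the real parameter space, so they are Zariski dense. By Lemma~\ref{lem:dom}, $d\Phi_h$ is onto at one of them. The image therefore contains an open subset of the real Grassmannian. It lies in $\TNN(k,M)$ by Lemma~\ref{lem:pos}(2), so it meets $\TP(k,M)$. Proposition~\ref{prop:up} completes the proof of Theorem~\ref{th:sharp}. \qed

\section{Proof of Theorem~\ref{th:small}}\label{sec:7}

Part (1) was proved in Section~\ref{sec:5}. Let $M=2m$ with $m\ge3$, so that $\frac32M-3=(M-1)+(m-2)$.

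\subsection{The upper bound}
Let $v_1,\dots,v_M\in\RR^3$ be the columns of a point of $\TP(3,M)$. The linear form $\lambda_i=\det(v_{2i-1},v_{2i},\cdot)$ is positive on all other columns. Let $\ell_i\subset\CP^2$ be its zero line.

No three of these lines are concurrent. Indeed, evaluating a relation among three of the forms at a column on each line shows that the three coefficients would have pairwise opposite signs. So $Q_i=\{\lambda_1,\dots,\lambda_i\ge0\}$ is a convex spherical polygon with $i$ sides, and its $a$-th side contains $v_{2a-1}$ and $v_{2a}$ in its interior. Here $Q_2$ is a lune, and $Q_i$ arises from $Q_{i-1}$ by cutting off the corner where side $i-1$ ends and side $1$ begins. Choose the halves of the lines according to the orientation of $\partial Q_m$.

Start from $\ell_1\cup\ell_2$ with $L=\mathcal O(1)$. This curve has genus $0$, and its only oval is $\partial Q_2$. For $i=3,\dots,m$ attach $\ell_i$ at the two points $\ell_i\cap\ell_{i-1}$ and $\ell_i\cap\ell_1$ only. Each step preserves $H^0(L)=\CC^3$ and $H^1(L)=0$, and raises the genus by one. It splits the oval $\partial Q_{i-1}$ into $\partial Q_i$ and a new oval. The new oval follows the corner that was cut off and returns along the part of $\ell_i(\RR)$ outside $Q_i$. It is homotopic to a line in $\mathbb{RP}^2$, so $L$ is odd on it.

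With the frames given by the $v_j$, we obtain a free positive rational tail $T$ of genus $m-2$ for the given point. The dual tail is free as well. Indeed, by Serre duality, a base point of $L^\vee$ at a node would give a nonzero section of $L(-\sum p_j)$ on the normalization at that node, and this bundle has degree $-1$ on every line. Proposition~\ref{prop:up}, applied to $T$ or $T^\vee$, gives $\grat(A)\le\frac32M-3$.

\subsection{The lower bound}
Define $V_*\in\TNN(3,M)$ as follows. Its columns $v_{2i-1}$ are the vertices of a convex $m$-gon in an affine plane not through the origin, and $v_{2i}$ is the midpoint of $v_{2i-1}$ and $v_{2i+1}$, with $v_{M+1}=v_1$. We claim that $V_*$ is not a limit of points $V(T_n)$ with $T_n$ smooth, positive and of genus at most $m-3$.

Suppose it is, and choose bases so that the columns $v_j^{(n)}$ tend to $v_j$. Since $\deg L\le m-1$, the image of the $n$-th curve in $\CP^2$ satisfies a homogeneous equation $F_n=0$ of degree $m-1$. After normalizing and passing to a subsequence, $F_n\to F\ne0$.

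Lift the image of the arc $p_{2i-1}p_{2i}$ to the unit sphere, using the orientation given by the frames. By the proof of Lemma~\ref{lem:pos}(1), every point $\gamma$ of this lift satisfies
\[
\det(v^{(n)}_{2i-1},\gamma,v^{(n)}_{2i})\ge0,\qquad\det(\gamma,v^{(n)}_{2i},v^{(n)}_{2i+1})\ge0 .
\]
In the limit these two linear forms in $\gamma$ are opposite, because $v_{2i-1}\times v_{2i}=v_{2i}\times v_{2i+1}$. So a Hausdorff limit of the lifted arcs lies on the line of the $i$-th side. It is connected and contains two distinct points, so $F$ vanishes on that line. Thus a nonzero form of degree $m-1$ vanishes on $m$ distinct lines, which is absurd.

By Lemma~\ref{lem:pos}(2), no point of some neighbourhood of $V_*$ comes from a positive tail of genus at most $m-3$. This neighbourhood meets $\TP(3,M)$ in a nonempty open set. Proposition~\ref{prop:down}, with duality when $N=3$, gives $g(A)\ge\frac32M-3$ on an open set. \qed

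\section{A curve of genus 3 for soliton data in $\TP(2,4)$}\label{sec:8}

In \cite{AG1} this case is worked out on a curve of genus $4$. Write the columns of $A$ as $c_j(1,z_j)^T$, with $c_j>0$ and $z_1<\dots<z_4$. Glue $\kappa_j\in\Gamma_0$ to the point $z_j$ of a second line $\Gamma_1$. The resulting curve has genus $3$, and its modulus is
\[
\frac{(z_2-z_1)(z_4-z_3)}{(z_3-z_2)(z_4-z_1)}=\frac{\Delta_{12}(A)\,\Delta_{34}(A)}{\Delta_{23}(A)\,\Delta_{14}(A)},
\]
where $\Delta_{ij}$ are the maximal minors. For generic $\vec t_0$, the wave function on $\Gamma_1$ is $R(z,\vec t)/R(z,\vec t_0)$ with
\[
R(z,\vec t)=\sum_{j=1}^4\frac{c_j\psi_A(\kappa_j,\vec t)}{z-z_j}.
\]
Since $(\psi_A(\kappa_j,\vec t))_j\in\ker A$, we have $R=O(z^{-3})$ at infinity. So $\Gamma_1$ carries a single divisor point,
\[
\gamma=\sum_jz_j-\frac{\sum_jc_jz_j^3\,\psi_A(\kappa_j,\vec t_0)}{\sum_jc_jz_j^2\,\psi_A(\kappa_j,\vec t_0)} .
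\]
By Proposition~\ref{prop:up}, $\gamma$ and the two zeros of $P_A(\cdot,\vec t_0)$ occupy the three finite ovals. Of the four parameters of the soliton, three are in the divisor and one is in the curve.

\appendix
\section{The remaining case of Lemma~\ref{lem:dom}}\label{app}

Let $k=5$, $N=2m+3$ and $h=2m+1$. We apply Lemma~\ref{lem:terr} with $h_0=1$ and $n=2m$ on the curve $\CP^1/(0\sim\infty)$.

For $c\ne0$ let $U_d(c)$ be the space of polynomials of degree $\le d$ whose coefficient in degree $d$ is $c$ times the constant term. Take $H^0(L)=U_5(c)$. By the residue theorem, $H^0(L^\vee)$ consists of the forms $g(w)\,dw/(w\Pi(w))$ with $g\in U_N(c')$, where $cc'\Pi(0)=1$.

Varying $c$ changes $f$ by $f(0)z^5$, whose pairing with $g$ is $c'f(0)g(0)$. So a covector $F$ annihilating all variations satisfies $F(0,0)=0$ as well as \eqref{eq:diag}. On the diagonal, $F$ has degree at most $M$ and $\partial_zF$ has degree at most $M-1$, so both vanish. Therefore $F$ lies in
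\[
J_N(c,c')=\{F\in U_5(c)\otimes U_N(c'):\ (z-w)^2\text{ divides }F\}.
\]
It remains to prove the following lemma. The argument is an instance of the differential Horace method of Alexander and Hirschowitz \cite{AH}.

\begin{lemma}
For $m\ge0$ and $c,c'\ne0$, no nonzero element of $J_{2m+3}(c,c')$ is singular at $2m$ general points.
\end{lemma}
\begin{proof}
For $m=0$, the condition in $w$ gives $F=(z-w)^2(1+c'z^2w)\mu(z)$. The coefficient of $w$ is $(c'z^4-2z)\mu$. It lies in $U_5(c)$ and has no constant term, so its degree is at most $4$ and $\mu$ is constant. The coefficient of $w^2$ is $(1-2c'z^3)\mu$, which lies in $U_5(c)$ only for $\mu=0$.

Let $m\ge1$. The assertion is an open condition on the points, so one good choice is enough. Choose distinct nonzero $\alpha,\beta,\beta'$ such that
\begin{equation}\label{eq:gen}
(z-\alpha)^2(z-\beta)^2(z-\beta')\notin U_5(c),\qquad(z-\alpha)^2(z-\beta)(z-\beta')^2\notin U_5(c).
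\end{equation}
By induction there is a set $S$ of $2m-2$ points off the line $w=\alpha$ on which no nonzero element of $J_{2m+1}(c,c'\alpha^2)$ is singular. Suppose that for a sequence $s\to0$, $s\neq0$, there are $F_s\in J_{2m+3}(c,c')$ of norm one which are singular on $S$, at $(\beta,\alpha)$ and at $(\beta',\alpha+s)$. Write
\[
F_s=f_s(z)+(w-\alpha)g_s(z)+O\big((w-\alpha)^2\big),\qquad f_s,g_s\in U_5(c).
\]
Then $f_s$ has double zeros at $\alpha$ and $\beta$, and $g_s(\beta)=0$.

At the point $(\beta',\alpha+s)$, the equation $\partial_wF_s=0$ gives $g_s(\beta')=O(s)$, and then $F_s=0$ gives $f_s(\beta')=O(s^2)$. By the first condition in \eqref{eq:gen}, evaluation at $\beta'$ is injective on the elements of $U_5(c)$ with double zeros at $\alpha$ and $\beta$. Hence $f_s=O(s^2)$. Now $\partial_zF_s=0$ gives $g_s'(\beta')=O(s)$.

Let $F_0\ne0$ be a limit point of the $F_s$. Then $f_0=0$, so $F_0/(w-\alpha)$ is a polynomial divisible by $(z-w)^2$, and $g_0$ has a double zero at $\alpha$. It also vanishes at $\beta$ and doubly at $\beta'$, so $g_0=0$ by \eqref{eq:gen}. Therefore $F_0/(w-\alpha)^2$ is a nonzero element of $J_{2m+1}(c,c'\alpha^2)$ that is singular on $S$, a contradiction.
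\end{proof}

\end{document}
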